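\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\TO}{T\Omega}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\NN}{N}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
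\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[ETNC for multiquadratic extensions]
{On the equivariant Tamagawa number conjecture for multiquadratic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a multiquadratic extension $L/k$ of number fields, Chinburg's third conjecture is the equivariant Tamagawa number conjecture (ETNC) at $s=0$ up to signs.
The obstruction to it is known to have order at most $[L:k]/4$.
We prove that any improvement of this bound to $o([L:k])$ forces all the obstructions to vanish.
We also show that the conjecture is equivalent to a $2$-adic limit formula for class numbers, with no prescribed rate of convergence.
The proofs rest on a new family of relations between Dedekind zeta functions.
The limit formula itself is not proved here.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

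The equivariant Tamagawa number conjecture (ETNC) of Burns--Flach \cite{BF01} refines the analytic class number formula by taking a Galois action into account.
Its compatibility with the functional equation is the subject of the local ETNC, which Atsuta--Dainobu--Kataoka \cite{ADK} recently proved for Tate motives at odd primes under an unramifiedness condition.
A result of this kind moves the global conjecture from $s$ to $1-s$, so it can be used only where one of the two sides is already known (see \cite{At26}).

Over a general number field neither side is known, and the first difficulty is Stark's rationality conjecture.
This difficulty is absent for a \emph{multiquadratic} extension $L/k$, that is, a Galois extension with group $(\Z/2\Z)^n$.
In this case the class number formula reduces the ETNC at $s=0$ to congruences modulo $4, 8, \dots, 2^n$.
The precision required grows with the degree.

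In this paper, we show that this growing precision is automatic.
If the congruences hold with \emph{any} precision that tends to infinity with $n$, then they hold with the precision predicted by the ETNC, up to signs.
This falls short of a proof of the conjecture.
We do not know how to establish the weak congruences over a general number field, and we obtain no new unconditional case of the ETNC.

\subsection{Main result}\label{ss:main}

We first describe the invariants involved (see \S \ref{sec:form} for the definitions).
Let $L/k$ be a multiquadratic extension of degree $2^n \geq 4$ with Galois group $G$.
The ETNC at $s=0$ asserts that a certain element $\TO(L/k) \in K_0(\Z[G], \R)$ is zero.
Chinburg's third conjecture \cite{Ch85} asserts that its image $\Omega(L/k) \in K_0(\Z[G])$ is zero.
The class number formula implies that
\begin{equation}\label{eq:trivial}
\text{the order of $\Omega(L/k)$ divides $[L:k]/4$.}
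\end{equation}
We also define a \emph{normalized class number}
\[
\fh(L/k) \in (\Z/2^n\Z)^\times .
\]
It compares the class number and a system of fundamental units of $L$ with a basis of a $2$-adic Tate sequence.

We fix a number field $k_0$.
Let $\cF$ be the set of finite extensions of $k_0$ contained in its maximal Galois pro-$2$ extension.
Let $\cM$ be the set of multiquadratic extensions $L/k$ with $k \in \cF$; note that then $L \in \cF$.
No condition is imposed on the signature or on the ramification.

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{itemize}
\item[(a)] Chinburg's third conjecture holds for every $L/k \in \cM$.
\item[(b)] We have $2 \cdot \TO(L/k) = 0$ for every $L/k \in \cM$.
\item[(c)] The order of $\Omega(L/k)$ is $o([L:k])$ as $[L:k] \to \infty$, uniformly for $L/k \in \cM$.
\item[(d)] For every $j$ there is $n \geq j$ such that $\fh(L/k) \equiv \pm 1 \pmod{2^j}$ for all $L/k \in \cM$ of degree at least $2^n$.
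\end{itemize}
More precisely, if $\Omega(L/k) \neq 0$ for one $L/k \in \cM$ of degree $2^n$, then for every $N \geq n$ there is $L'/k' \in \cM$ of degree $2^N$ such that $\Omega(L'/k')$ has order at least $2^{N-n+1}$.
\end{thm}

Thus either the conjecture is true throughout $\cM$, or the bound \eqref{eq:trivial} is attained up to a constant factor in every large degree.

We deduce Theorem \ref{thm:main} from the following relations.
For $F \in \cF$, let $[F]$ be the character of $\Gal(\ol{\Q}/k_0)$ induced from the trivial character of $\Gal(\ol{\Q}/F)$.

\begin{thm}\label{thm:zeta}
Let $L/k \in \cM$ have degree $2^n \geq 8$, and let $N \geq n$.
Then there is a finite relation with integer coefficients
\[
[L] = \sum_i e_i [L_i] + \sum_j f_j [M_j],
\]
where each $L_i/k_i \in \cM$ has degree $2^N$, each $M_j/k_j' \in \cM$ has degree $2^{r_j} < 2^n$, and $2^{n - r_j}$ divides $f_j$.
In particular, $\zeta_L(s) = \prod_i \zeta_{L_i}(s)^{e_i} \prod_j \zeta_{M_j}(s)^{f_j}$.
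\end{thm}

The proof has the following ingredients.
\begin{itemize}
\item
If $a$ is a norm from $k(\sqrt{b}, \sqrt{c})$ up to a square, an explicit identity replaces $k(\sqrt{a}, \sqrt{b}, \sqrt{c})/k$ by an extension with four quadratic generators.
The remaining terms have smaller degree and sufficiently divisible coefficients (\S \ref{sec:rel}).
\item
For general $a$, $b$, $c$, the obstruction to such a replacement is an alternating trilinear form on $k^\times/k^{\times 2}$.
We show by class field theory that it vanishes (\S \ref{sec:tri}).
A $2$-adic place of $k$ plays an essential role here.
\end{itemize}

We prove Theorem \ref{thm:main} in \S \ref{sec:pf}.
We then study the signs (\S \ref{sec:sign}).
For instance, if (d) holds with the sign $+$, the full ETNC follows for all unramified extensions in $\cM$.
Finally, we record a version for other Tate twists (\S \ref{sec:twist}).

\subsection{Relation with previous works}\label{ss:previous}

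The ETNC at $s=0$ is known for abelian extensions of $\Q$ by Burns--Greither \cite{BG03} and Flach \cite{Fl11}.
Its minus part for abelian CM extensions of totally real fields is known by Bullach--Burns--Daoud--Seo \cite{BBDS} away from $2$, and by Dasgupta--Kakde--Silliman \cite{DKS} in general.
These results use cyclotomic units or Stickelberger elements.

For multiquadratic extensions of an arbitrary number field, the ETNC over the maximal order is a special case of a theorem of Tate \cite[Chapter II, Theorem 6.8]{Ta84}.
Integral Stark conjectures for such extensions were studied by Dummit--Sands--Tangedal \cite{DST} and Macias Castillo \cite{MC}, among others.
Buckingham \cite{Buc} related the ETNC for certain biquadratic extensions to Rubin's conjecture.

The idea of strengthening a statement by passing to larger extensions is central to \cite{BBDS} and \cite{DKS}.
There the auxiliary extensions are abelian, and they have characters of large order.
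Over a general base field, the use of such characters would require Stark's conjecture.
Our auxiliary extensions are non-abelian over $k$, but only their permutation characters appear, so no rationality assumption is needed.

Two of our tools are classical.
Lemma \ref{lem:approx} is a form of the existence theorem for elements with prescribed Hilbert symbols (cf.~\cite[Chapter III, Theorem 4]{Se73}).
Lemma \ref{lem:norm} is the norm principle for biquadratic extensions, well known in the theory of quadratic forms.
We include their short proofs.
The computation in Proposition \ref{prop:identity} is the usual expansion of the multiplicative transfer of a sum.

\subsection{Notation}\label{ss:notation}

All number fields are contained in a fixed algebraic closure $\ol{\Q}$.
For a number field $F$, we put $V_F = F^\times/F^{\times 2}$, which is an $\F_2$-vector space written multiplicatively.
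For a place $v$ of $F$, we put $V_{F,v} = F_v^\times/F_v^{\times 2}$, and $a_v$ denotes the image of $a \in V_F$.

We write $(a,b)_v \in \F_2$ for the Hilbert symbol in additive notation.
It is a non-degenerate symmetric pairing on $V_{F,v}$, and $(a,a)_v = (a,-1)_v$.
For $a, b \in V_F$ we put
\[
(a,b) = \{ v \mid (a,b)_v = 1 \}.
\]
By the reciprocity law this is a finite set of even cardinality.
We write $a \perp b$ if it is empty.
By the Hasse norm theorem, $a \perp b$ if and only if $a$ is a norm from $F(\sqrt{b})$.

For a finite group $G$, we write $R(G)$ for its ring of virtual $\C_2$-valued characters.
Similarly, $R(F)$ is the ring of virtual Artin characters of $\Gal(\ol{\Q}/F)$.
For $a \in V_F$, let $\chi_a \in R(F)$ be the character of $F(\sqrt{a})/F$, and put
\[
y_a = 1 + \chi_a .
\]
We write $\Ind_{E/F}: R(E) \to R(F)$ for induction, and $\Ind_F = \Ind_{F/k_0}$.

For $x \in \Z_2^\times$, we write $\langle x \rangle$ for the one of $\pm x$ that lies in $1 + 4\Z_2$.
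We often use the following fact: if $x \in \Z_2^\times$ satisfies $x \equiv 1 \pmod{2^r}$ with $r \geq 0$, then $x^{2^s} \equiv 1 \pmod{2^{r+s}}$.

\section{Formulation of the conjecture}\label{sec:form}

In this section, we recall the ETNC at $s=0$ and express it, for multiquadratic extensions, as a system of congruences.

\subsection{The equivariant Tamagawa number}\label{ss:TO}

Let $L/k$ be a finite Galois extension of number fields with group $G$.
We write
\[
\TO(L/k) \in K_0(\Z[G], \R)
\]
for the equivariant Tamagawa number of the motive $h^0(\operatorname{Spec} L)$ with coefficients in $\Z[G]$, defined in \cite{BF01} and \cite{Bu01}.
It is the difference between the refined Euler characteristic of a Tate sequence, trivialized by the Dirichlet regulator, and the class of the leading terms of the Artin $L$-functions at $s=0$.
Let $\Omega(L/k)$ be its image in $K_0(\Z[G])$.

\begin{conj}[ETNC at $s=0$]\label{conj:ETNC}
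We have $\TO(L/k) = 0$.
\end{conj}

We use only the following properties.

\begin{prop}[{\cite[Proposition 4.1]{BF01}, \cite[\S 2]{Bu01}, \cite{BF98}}]\label{prop:facts}
The following hold.
\begin{itemize}
\item[(i)]
For a subgroup $H$ of $G$, restriction of scalars sends $\TO(L/k)$ to $\TO(L/L^H)$.
If $H$ is normal, extension of scalars along $\Z[G] \to \Z[G/H]$ sends $\TO(L/k)$ to $\TO(L^H/k)$.
\item[(ii)]
We have $\TO(k/k) = 0$.
This is the analytic class number formula.
\item[(iii)]
Chinburg's third conjecture holds for $L/k$ if and only if $\Omega(L/k) = 0$.
\end{itemize}
\end{prop}

\subsection{Changes of $L$ and $k$}\label{ss:change}

We fix a field embedding $\R \hookrightarrow \C_2$.
It induces a homomorphism
\[
K_0(\Z[G], \R) \to K_0(\Z_2[G], \C_2) \simeq \Hom(R(G), \C_2^\times)/\Det(\Z_2[G]^\times).
\]
Under this standard isomorphism, restriction to a subgroup corresponds to composition with induction of characters.
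Passage to a quotient group corresponds to composition with inflation.

\begin{defn}
A \emph{representative} for $L/k$ is a homomorphism $\tau: R(G) \to \C_2^\times$ whose class is the image of $\TO(L/k)$.
\end{defn}

\begin{lem}\label{lem:rep}
Let $\widetilde{L}/k_0$ be a finite Galois extension and $\tau$ a representative for it.
Let $k_0 \subset k \subset L \subset \widetilde{L}$ with $L/k$ Galois.
Then $\chi \mapsto \tau(\Ind_k \chi)$ is a representative for $L/k$.
Moreover, $\tau([F]) \in \Z_2^\times$ for every intermediate field $F$ of $\widetilde{L}/k_0$.
\end{lem}

\begin{proof}
The first claim is Proposition \ref{prop:facts}(i).
The second follows by taking $k = L = F$ and using Proposition \ref{prop:facts}(ii).
\end{proof}

Now let $L/k$ be multiquadratic, and let $\widehat{G}$ be the character group of $G$.
The maximal order $\fM$ of $\Q[G]$ is the ring of functions $\widehat{G} \to \Z$.
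We put $\fM_2 = \Z_2 \otimes \fM$, and we regard a representative as a function on $\widehat{G}$.

\begin{lem}\label{lem:DT}
Let $L/k$ be multiquadratic with representative $\tau$.
Then $\tau \in \fM_2^\times$.
For any integer $e$, we have
\[
e \cdot \TO(L/k) = 0 \iff \tau^e \in \Z_2[G]^\times,
\qquad
e \cdot \Omega(L/k) = 0 \iff \tau^e \in \fM^\times \cdot \Z_2[G]^\times .
\]
\end{lem}

\begin{proof}
We first note that, for any finite abelian group $G$ with maximal order $\fM$, restriction to the trivial group factors as
\begin{equation}\label{eq:factor}
K_0(\Z[G], \R) \to K_0(\fM, \R) \to K_0(\Z, \R) = \R^\times/\{\pm 1\}.
\end{equation}
Indeed, for a locally free $\Z[G]$-module $P$, the index $(\fM P : P)$ depends only on the rank of $P$.

In our case $K_0(\fM, \R) = \prod_{\chi} \R^\times/\{\pm 1\}$.
The component of $\TO(L/k)$ at the trivial character is $\TO(k/k) = 0$.
If $\chi$ cuts out the quadratic extension $K/k$, then \eqref{eq:factor} for $\Gal(K/k)$ shows that the component at $\chi$ is $\TO(K/K) - \TO(k/k) = 0$.
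Hence $\TO(L/k)$ lies in
\[
\ker\big(K_0(\Z[G], \R) \to K_0(\fM, \R)\big) \simeq \bigoplus_p (\Z_p \otimes \fM)^\times/\Z_p[G]^\times = \fM_2^\times/\Z_2[G]^\times .
\]
This group maps to $K_0(\Z_2[G], \C_2)$ by the natural injection.
The kernel of its map to $K_0(\Z[G])$ is the image of $\fM^\times$.
The lemma follows.
\end{proof}

\subsection{The units of $\Z_2[G]$}\label{ss:units}

\begin{lem}\label{lem:units}
Let $G \simeq (\Z/2\Z)^n$ and $\tau \in \fM_2^\times$.
Then $\tau \in \Z_2[G]^\times$ if and only if
\begin{equation}\label{eq:cong}
\prod_{\chi \in X} \tau(\chi) \equiv 1 \pmod{\# X}
\end{equation}
for every subgroup $X$ of $\widehat{G}$.
\end{lem}

\begin{proof}
Take dual bases $\sigma_1, \dots, \sigma_n$ of $G$ and $\chi_1, \dots, \chi_n$ of $\widehat{G}$.
For $S \subset \{1, \dots, n\}$, put $\chi_S = \prod_{i \in S} \chi_i$ and $e_S = \prod_{i \in S} (1 - \sigma_i)/2$.
Then $e_S(\chi_{S'})$ is $1$ if $S \subset S'$ and is $0$ otherwise.
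The elements $2^{\# S} e_S$ form a $\Z_2$-basis of $\Z_2[G]$.
We extend $\tau$ multiplicatively to $R(G)$.
M\"obius inversion gives
\[
\tau = \prod_S u_S,
\qquad
u_S = 1 + (\tau_S - 1) e_S,
\qquad
\tau_S = \tau\Big(\prod_{i \in S} (\chi_i - 1)\Big).
\]

We claim that $\tau \in \Z_2[G]^\times$ if and only if $\tau_S \equiv 1 \pmod{2^{\# S}}$ for all $S$.
The congruence for $S$ is equivalent to $u_S \in \Z_2[G]^\times$, which proves the ``if'' part.
Conversely, let $\tau \in \Z_2[G]^\times$, and assume the congruence for all proper subsets of $S$.
Then $\tau' = \tau \prod_{S' \subsetneq S} u_{S'}^{-1}$ lies in $\Z_2[G]$.
It takes the value $1$ at $\chi_{S'}$ for $S' \subsetneq S$, and the value $\tau_S$ at $\chi_S$.
So the coefficient of $e_S$ in $\tau' - 1$ is $\tau_S - 1$, and it must be divisible by $2^{\# S}$.
The claim follows by induction.

Suppose that $\tau \in \Z_2[G]^\times$.
Then $\prod_{\chi \in \widehat{G}} \tau(\chi) = \prod_S \tau_S^{2^{n - \# S}} \equiv 1 \pmod{2^n}$.
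Applying this to the quotient of $G$ dual to $X$, we obtain \eqref{eq:cong}.

Suppose conversely that \eqref{eq:cong} holds for all $X$.
We have
\[
\prod_{i \in S} (\chi_i - 1) = \sum_{S' \subset S} (-2)^{\# S - \# S'} \prod_{i \in S'} (1 + \chi_i),
\]
and the last product is the sum of the elements of a subgroup of order $2^{\# S'}$.
Hence $\tau_S \equiv 1 \pmod{2^{\# S}}$, and the claim applies.
\end{proof}

For $n \geq 2$, all values of $\langle \tau \rangle^{2^{n-2}}$ are congruent to $1$ modulo $2^n$.
So Lemmas \ref{lem:DT} and \ref{lem:units} give the bound \eqref{eq:trivial}.

\subsection{The normalized class number}\label{ss:h}

\begin{defn}\label{def:h}
Let $L/k$ be multiquadratic of degree $2^n$, with representative $\tau$.
We define
\[
\fh(L/k) = \prod_{\chi \in \widehat{G}} \tau(\chi) \bmod 2^n \ \in (\Z/2^n\Z)^\times .
\]
By Lemma \ref{lem:units}, this is independent of $\tau$.
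\end{defn}

In the situation of Lemma \ref{lem:rep}, if $L/k$ is multiquadratic, we therefore have
\begin{equation}\label{eq:h}
\fh(L/k) \equiv \tau([L]) \pmod{[L:k]}.
\end{equation}

\begin{prop}\label{prop:crit}
Let $L/k$ be multiquadratic of degree $2^n$.
\begin{itemize}
\item[(i)] We have $\TO(L/k) = 0$ if and only if $\fh(M/k) = 1$ for all intermediate fields $M$.
\item[(ii)] If $\fh(M/k) = \pm 1$ for all intermediate fields $M$, then $\Omega(L/k) = 0$.
\item[(iii)] If $2^e \cdot \Omega(L/k) = 0$ with $0 \leq e \leq n$, then $\fh(L/k) \equiv \pm 1 \pmod{2^{n-e}}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\tau$ be a representative.
Claim (i) follows from Lemmas \ref{lem:DT} and \ref{lem:units}.
Under the hypothesis of (ii), the function $\langle \tau \rangle$ satisfies \eqref{eq:cong}, so $\tau \in \fM^\times \cdot \Z_2[G]^\times$.

For (iii), put $x = \prod_\chi \tau(\chi)$.
The same two lemmas give $x^{2^e} \equiv \pm 1 \pmod{2^n}$, so $\langle x \rangle^{2^e} \equiv 1 \pmod{2^n}$.
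On $1 + 4\Z_2$, squaring raises the valuation of the difference from $1$ by exactly one.
Hence $\langle x \rangle \equiv 1 \pmod{2^{n-e}}$.
\end{proof}

\begin{rem}
We explain the name of $\fh(L/k)$; this will not be used.
A Tate sequence for $L/k$ defines a perfect complex $C$ over $\Z[G]$.
A $\Z_2[G]$-basis of the determinant of $\Z_2 \otimes C$ gives a basis of $\Det_{\Z_2}(\Z_2 \otimes C)$, which is canonical modulo $2^n$ by Lemma \ref{lem:units}.
Up to sign and inversion, $\fh(L/k)$ is the ratio of this basis to the integral basis that appears in the class number formula for $L$.
\end{rem}

\begin{rem}\label{rem:swan}
The homomorphisms $\tau(\chi) = 5^{m(\chi)}$, where $m(\chi)$ is the multiplicity of the trivial character in $\chi$, are compatible with induction and inflation.
They represent Swan classes, and they would give $\fh(L/k) = 5$ for all $L/k$.
So (c) and (d) of Theorem \ref{thm:main} cannot be deduced from Proposition \ref{prop:facts} alone.
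\end{rem}

\section{Trilinear forms on square classes}\label{sec:tri}

We fix a number field $F$ and write $V = V_F$ and $V_v = V_{F,v}$.

\subsection{The statement}

A trilinear form is \emph{alternating} if it vanishes whenever two arguments are equal.
Over $\F_2$ such a form is symmetric.
The goal of this section is the following.

\begin{thm}\label{thm:tri}
Let $\Phi: V \times V \times V \to \F_2$ be an alternating trilinear form such that
\begin{equation}\label{eq:orth}
\Phi(a,b,c) = 0 \quad \text{whenever } a \perp b \text{ and } a \perp c .
\end{equation}
Then $\Phi = 0$.
\end{thm}

\subsection{Elements with prescribed Hilbert symbols}

\begin{lem}\label{lem:approx}
Let $W$ be a finite subgroup of $V$ and $\Sigma$ a finite set of places.
Let $\alpha_v \in V_v$ ($v \in \Sigma$) satisfy $\sum_{v \in \Sigma} (\alpha_v, w)_v = 0$ for all $w \in W$.
Then there is $a \in V$ such that $a_v = \alpha_v$ for $v \in \Sigma$, and $(a,w)_v = 0$ for all $v \notin \Sigma$ and $w \in W$.
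\end{lem}

\begin{proof}
Put $E = F(\sqrt{W})$.
Let $\alpha$ be an idele that represents $\alpha_v$ at each $v \in \Sigma$ and is $1$ elsewhere.
By assumption its Artin symbol in $\Gal(E/F)$ is trivial.
So $\alpha = a \NN_{E/F}(\beta)$ for some $a \in F^\times$ and some idele $\beta$ of $E$.
By weak approximation, we may multiply $\beta$ by an element of $E^\times$, changing $a$ accordingly, so that $\beta$ is a square at all places above $\Sigma$.
Then $a_v = \alpha_v$ for $v \in \Sigma$.
For $v \notin \Sigma$, the element $a$ is a norm from $E \otimes_F F_v$, and hence from each $F_v(\sqrt{w})$.
\end{proof}

\subsection{The functions $K_{b,c}$}

Let $\Phi$ be as in Theorem \ref{thm:tri}.
For an ordered pair $b, c$ of linearly independent elements of $V$, let $A(b,c)$ be the set of places $v$ such that $b_v \notin \{1, c_v\}$.
By non-degeneracy, $v \in A(b,c)$ if and only if the system
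\begin{equation}\label{eq:system}
(\alpha, b)_v = 1, \qquad (\alpha, c)_v = 0
\end{equation}
has a solution $\alpha \in V_v$.

Suppose that $a \perp c$.
Then $(a,b)$ is a subset of $A(b,c)$, and $\Phi(a,b,c)$ depends only on this subset by \eqref{eq:orth}.
By Lemma \ref{lem:approx}, every finite subset of $A(b,c)$ of even cardinality occurs in this way.
Since $\Phi$ is linear in $a$, there is a function $K_{b,c}: A(b,c) \to \F_2$, unique up to adding a constant, such that
\begin{equation}\label{eq:K}
\Phi(a,b,c) = \sum_{v \in (a,b)} K_{b,c}(v) \qquad \text{whenever } a \perp c .
\end{equation}

We call $v \in A(b,c)$ \emph{good} if \eqref{eq:system} has a solution other than $c_v$.
If $v \in A(b,c)$ is not good, then $c_v$ is the only solution, and therefore
\begin{equation}\label{eq:bad}
(b,c)_v = 1, \qquad (c,c)_v = 0, \qquad v \nmid 2 .
\end{equation}
For the last assertion, note that $\dim V_v \geq 3$ if $v \mid 2$, so a solvable system \eqref{eq:system} then has at least two solutions.
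The set $A(b,c)$ is infinite by the Chebotarev density theorem, so good places exist.

\begin{lem}\label{lem:good}
The function $K_{b,c}$ is constant on the set of good places.
\end{lem}

\begin{proof}
Let $v$ and $v'$ be distinct good places, and choose at each of them a solution of \eqref{eq:system} different from the class of $c$.
By Lemma \ref{lem:approx}, there is $a \in V$ with these two local components such that $a \perp c$ and $(a,b) = \{v, v'\}$.

We have $a_v \notin \{1, c_v\}$, and similarly at $v'$.
So at each of the two places there is a local class that pairs to $1$ with $a$ and to $0$ with $c$.
Applying Lemma \ref{lem:approx} again, we find $b' \in V$ with $b' \perp c$ and $(a, b') = \{v, v'\}$.

Now $c$ is orthogonal to $a$ and $b'$, so $\Phi(a,b',c) = 0$.
Also $a$ is orthogonal to $bb'$ and $c$, so $\Phi(a,bb',c) = 0$.
Hence $K_{b,c}(v) + K_{b,c}(v') = \Phi(a,b,c) = 0$.
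\end{proof}

From now on we normalize $K_{b,c}$ so that it vanishes at the good places.
By \eqref{eq:bad}, it is supported on the places in $(b,c)$ that do not divide $2$.
We fix a $2$-adic place $v_0$ of $F$.

\begin{lem}\label{lem:bad}
Suppose that $b_{v_0}$ is not in the subgroup of $V_{v_0}$ generated by $c_{v_0}$ and $-1$.
Then $K_{b,c} = 0$.
\end{lem}

\begin{proof}
Let $v \in A(b,c)$ be a place that is not good, so $v \neq v_0$.
By \eqref{eq:bad}, the symbols of $c_v$ with $b$, $c$, $-1$ are $1$, $0$, $0$ respectively.
By the hypothesis, there is an element of $V_{v_0}$ with the same three symbols.
We apply Lemma \ref{lem:approx} with $\Sigma = \{v, v_0\}$ and with $W$ generated by $b$, $c$ and $-1$.
We obtain $a \in V$ such that
\[
(a,b) = \{v, v_0\}, \qquad a \perp c, \qquad a \perp -1 .
\]
The last condition means $a \perp a$.
Since $(a,b)$ is not empty, $a$ and $b$ are linearly independent.

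The function $K_{b,a}$ vanishes outside $v$.
We apply \eqref{eq:K} three times, using $v \in (c,b)$ in the second line:
\begin{align*}
\Phi(a,b,c) &= K_{b,c}(v) + K_{b,c}(v_0) = K_{b,c}(v), \\
\Phi(c,b,a) &= \sum_{u \in (c,b)} K_{b,a}(u) = K_{b,a}(v), \\
\Phi(a,b,a) &= K_{b,a}(v) + K_{b,a}(v_0) = K_{b,a}(v).
\end{align*}
The first two left hand sides are equal, and the third is zero.
Hence $K_{b,c}(v) = 0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:tri}}

Let $\pi: V \to V_{v_0}/\{\pm 1\}$ be the natural map.
It is surjective, and its target has dimension at least $2$.

Let $W \subset V$ be a two-dimensional subspace on which $\pi$ is injective.
The linear form $\Phi_W(a) = \Phi(a,b,c)$ does not depend on the basis $b, c$ of $W$, and Lemma \ref{lem:bad} applies to every such basis.
By \eqref{eq:K}, we get $\Phi_W(a) = 0$ whenever $a$ is orthogonal to some non-trivial element of $W$.

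We show that $\Phi_W = 0$.
Let $a \in V$, and let $\xi_v$ be the linear form $(a, -)_v$ on $W$.
Consider one of the finitely many places $v \neq v_0$ with $\xi_v \neq 0$.
Since $W$ injects into $V_{v_0}$, some element of $V_{v_0}$ also induces $\xi_v$ on $W$.
By Lemma \ref{lem:approx}, there is $a^{(v)} \in V$ that induces $\xi_v$ at $v$ and at $v_0$, and induces zero at all other places.
It is orthogonal to the non-trivial element of $\ker \xi_v$, so $\Phi_W(a^{(v)}) = 0$.
The element $a \prod_v a^{(v)}$ induces zero on $W$ at all places other than $v_0$, and hence also at $v_0$ by the reciprocity law.
So it too is killed by $\Phi_W$, and $\Phi_W(a) = 0$.

We have shown that $\Phi(a,b,c) = 0$ if $\pi(b)$ and $\pi(c)$ are linearly independent.
Suppose $\pi(b) \neq 1$.
The elements $c$ with $\pi(c) \notin \{1, \pi(b)\}$ form the complement of a proper subspace, so they generate $V$.
Hence $\Phi(a,b,c) = 0$ for all $a$ and $c$.
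The elements $b$ with $\pi(b) \neq 1$ also generate $V$, so $\Phi = 0$.
\qed

\section{Relations between permutation characters}\label{sec:rel}

In this section, we prove Theorem \ref{thm:zeta}.

\subsection{The statement}

For a number field $F$ and $n \geq 1$, let $J_F^n \subset R(F)$ be the additive subgroup generated by the products $y_{a_1} \cdots y_{a_n}$ with $a_i \in V_F$.
We have
\begin{equation}\label{eq:y}
y_1 = 2, \qquad y_a^2 = 2 y_a, \qquad y_a y_b = y_{ab} + y_a + y_b - 2 .
\end{equation}
It follows that $J_F^{n+1} \subset J_F^n$ and $2 J_F^n \subset J_F^{n+1}$.

\begin{defn}
For $n \geq 1$, we put $\cS_n = \sum_{F \in \cF} \Ind_F (J_F^n) \subset R(k_0)$.
\end{defn}

If $L = F(\sqrt{a_1}, \dots, \sqrt{a_n})$ has degree $2^r$ over $F$, then $y_{a_1} \cdots y_{a_n} = 2^{n-r} \Ind_{L/F}(1)$.
So $\cS_n$ is generated by the elements
\begin{equation}\label{eq:gen}
2^{n-r} [L] \qquad (L/F \in \cM \text{ of degree } 2^r, \ 0 \leq r \leq n).
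\end{equation}

\begin{thm}\label{thm:raise}
For every $n \geq 3$, we have $\cS_n = \cS_{n+1} + 2 \cS_{n-1}$.
\end{thm}

\subsection{The relation attached to a biquadratic norm}

Let $b, c \in V_F$ be linearly independent.
We put $E = F(\sqrt{b}, \sqrt{c})$ and $H = \Gal(E/F)$.

\begin{lem}\label{lem:norm}
If $a \perp b$ and $a \perp c$, then $a = \NN_{E/F}(\lambda)$ in $V_F$ for some $\lambda \in E^\times$.
\end{lem}

\begin{proof}
Choose representatives of $a$, $b$, $c$ in $F^\times$.
Take $\alpha \in F(\sqrt{b})$ and $\beta \in F(\sqrt{c})$ of norm $a$, and let $s$ and $t$ be their traces to $F$.
If $s = t = 0$, then $a = -b = -c$ in $V_F$, which is impossible.
So, replacing $\beta$ by $-\beta$ if necessary, we may assume $s + t \neq 0$.
Since $\alpha^2 + a = s\alpha$, we have
\[
\NN_{E/F(\sqrt{b})}(\alpha + \beta) = \alpha^2 + t \alpha + a = (s+t)\alpha .
\]
Hence $\NN_{E/F}(\alpha + \beta) = (s+t)^2 a$.
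\end{proof}

\begin{prop}\label{prop:identity}
Suppose that $a = \NN_{E/F}(\lambda)$ in $V_F$.
Then we have
\[
y_a y_b y_c = 2 y_b y_c + \Ind_{E/F}\Big( -4 y_\lambda + 2 \sum_{g \neq 1} y_\lambda y_{g\lambda} - 4 \prod_{g \neq 1} y_{g\lambda} + \prod_{g} y_{g\lambda} \Big)
\]
in $R(F)$, where $g$ runs over $H$.
\end{prop}

\begin{proof}
For a subset $S$ of $H$, put $y_S = \prod_{g \in S} y_{g\lambda} \in R(E)$.
The restriction of $\chi_a$ to $E$ is $\prod_g \chi_{g\lambda} = \prod_g (y_{g\lambda} - 1)$.
So the restriction of $y_a$ is
\[
2 + \sum_{S \neq \emptyset} (-1)^{\# S} y_S .
\]
We apply $\Ind_{E/F}$.
Since $\Ind_{E/F}(1) = y_b y_c$, the result is $y_a y_b y_c$ by the projection formula.
On the other hand, $\Ind_{E/F}(y_S)$ depends only on the orbit of $S$ under translation by $H$.
The subsets with one element form one orbit of length $4$, and so do those with three elements.
The subsets with two elements form three orbits of length $2$, represented by the sets $\{1, g\}$.
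This gives the formula.
\end{proof}

\subsection{The proofs of Theorems \ref{thm:raise} and \ref{thm:zeta}}

\begin{proof}[Proof of Theorem \ref{thm:raise}]
The right hand side is contained in $\cS_n$, and the quotient
\[
Q = \cS_n/(\cS_{n+1} + 2\cS_{n-1})
\]
is an $\F_2$-vector space.
Let $\varphi: Q \to \F_2$ be a linear form.
Fix $F \in \cF$ and a product $z \in R(F)$ of $n-3$ elements of the form $y_d$.
It suffices to show that
\[
\Phi(a,b,c) = \varphi\big(\Ind_F(y_a y_b y_c z)\big)
\]
is zero for all $a, b, c \in V_F$.

By the last formula in \eqref{eq:y}, we have
\[
(y_{aa'} + y_a + y_{a'}) y_b y_c z = y_a y_{a'} y_b y_c z + 2 y_b y_c z \in J_F^{n+1} + 2 J_F^{n-1}.
\]
So $\Phi$ is trilinear.
It is alternating because $y_a^2 y_c z = 2 y_a y_c z \in 2 J_F^{n-1}$.

We check \eqref{eq:orth}.
Suppose that $a \perp b$ and $a \perp c$.
We may assume that $b$ and $c$ are linearly independent.
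By Lemma \ref{lem:norm}, we can apply Proposition \ref{prop:identity}, with $E \in \cF$.
We multiply that identity by $z$ and move $z$ inside the induction.
The terms on the right hand side then satisfy
\begin{gather*}
2 y_b y_c z \in 2 J_F^{n-1}, \qquad
4 y_\lambda z = 2 y_1 y_\lambda z \in 2 J_E^{n-1}, \qquad
2 y_\lambda y_{g\lambda} z \in 2 J_E^{n-1}, \\
4 z \prod_{g \neq 1} y_{g\lambda} \in 2 J_E^{n-1}, \qquad
z \prod_g y_{g\lambda} \in J_E^{n+1}.
\end{gather*}
Hence $\Phi(a,b,c) = 0$.
Now Theorem \ref{thm:tri} gives $\Phi = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
The groups $\cS_m$ decrease with $m$, so repeated use of Theorem \ref{thm:raise} gives $\cS_n = \cS_N + 2\cS_{n-1}$.
A generator $2^{N-r}[L']$ of $\cS_N$ with $r < N$ lies in $2\cS_{N-1} \subset 2\cS_{n-1}$.
Therefore $[L] \in \cS_n$ is the sum of an element of $2\cS_{n-1}$ and an integral combination of characters $[L_i]$ with $L_i/k_i \in \cM$ of degree $2^N$.
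By \eqref{eq:gen}, the group $2\cS_{n-1}$ is generated by the elements $2^{n-r}[M]$ with $M/k' \in \cM$ of degree $2^r < 2^n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf}

For $m \geq 0$, we consider the statement
\begin{equation}
\fh(L/k) = \pm 1 \text{ for every } L/k \in \cM \text{ of degree } 2^m. \tag{$P_m$}
\end{equation}
It is trivially true for $m \leq 2$.

\begin{prop}\label{prop:propagate}
Suppose that $(P_m)$ is false, with $m$ minimal.
Then for every $N \geq m$ there is $L'/k' \in \cM$ of degree $2^N$ such that $\fh(L'/k') \not\equiv \pm 1 \pmod{2^m}$.
\end{prop}

\begin{proof}
We have $m \geq 3$.
Take $L/k \in \cM$ of degree $2^m$ with $\fh(L/k) \neq \pm 1$, and a relation for $[L]$ as in Theorem \ref{thm:zeta}.
Choose a finite Galois extension of $k_0$ that contains all the fields in this relation, and let $\tau$ be a representative for it.
By Lemma \ref{lem:rep}, we have
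\begin{equation}\label{eq:tau}
\tau([L]) = \prod_i \tau([L_i])^{e_i} \prod_j \tau([M_j])^{f_j}
\end{equation}
in $\Z_2^\times$.

By \eqref{eq:h} and the minimality of $m$, we have $\langle \tau([M_j]) \rangle \equiv 1 \pmod{2^{r_j}}$.
Since $2^{m-r_j}$ divides $f_j$, this gives $\langle \tau([M_j]) \rangle^{f_j} \equiv 1 \pmod{2^m}$.
On the other hand, $\langle \tau([L]) \rangle \not\equiv 1 \pmod{2^m}$.
As $x \mapsto \langle x \rangle$ is a homomorphism, \eqref{eq:tau} shows that $\langle \tau([L_i]) \rangle \not\equiv 1 \pmod{2^m}$ for some $i$.
By \eqref{eq:h}, the extension $L_i/k_i$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\fM^\times$ has exponent $2$, so (a) implies (b) by Lemma \ref{lem:DT}.
Clearly (b) implies (c), and (c) implies (d) by Proposition \ref{prop:crit}(iii).
If (d) holds, Proposition \ref{prop:propagate} shows that $(P_m)$ holds for all $m$.
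Then (a) follows from Proposition \ref{prop:crit}(ii).

For the last assertion, suppose that $\Omega(L/k) \neq 0$ with $[L:k] = 2^n$.
By Proposition \ref{prop:crit}(ii), the least $m$ for which $(P_m)$ is false satisfies $m \leq n$.
For $N \geq n$, take $L'/k'$ as in Proposition \ref{prop:propagate}, and let $2^e$ be the order of $\Omega(L'/k')$.
Proposition \ref{prop:crit}(iii) gives $N - e < m$.
Hence $e \geq N - n + 1$.
\end{proof}

\section{The signs}\label{sec:sign}

By Proposition \ref{prop:crit}(i), Conjecture \ref{conj:ETNC} predicts that condition (d) holds with the sign $+$.
In this section, we draw the consequences of this sharper condition.

\begin{thm}\label{thm:sign}
Suppose that for every $j$ there is $n \geq j$ such that $\fh(L/k) \equiv 1 \pmod{2^j}$ for all $L/k \in \cM$ of degree at least $2^n$.
Let $L/k \in \cM$, and write $L = k(\sqrt{W})$ with a subgroup $W$ of $V_k$.
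\begin{itemize}
\item[(i)] If $[L:k] \geq 8$, then $\fh(L/k) = 1$.
\item[(ii)] Conjecture \ref{conj:ETNC} holds for $L/k$ if and only if it holds for all biquadratic extensions of $k$ in $L$.
\item[(iii)] Conjecture \ref{conj:ETNC} holds for $L/k$ if $a \perp b$ for all $a, b \in W$.
In particular, it holds if $L/k$ is unramified at all places.
\end{itemize}
\end{thm}

For (iii) we need a lemma, which is unconditional.

\begin{lem}\label{lem:quartic}
Let $M/F$ be a cyclic extension of degree $4$ with representative $\tau$, and let $\psi$ be a faithful character of its Galois group.
Then $\tau(\psi + \psi^{-1}) \equiv 1 \pmod 4$.
\end{lem}

\begin{proof}
The maximal order of the rational group algebra is $\Z \times \Z \times \Z[i]$.
The first two components of $\TO(M/F)$ vanish, as in the proof of Lemma \ref{lem:DT}.
The third lies in $K_0(\Z[i], \R) = \C^\times/\Z[i]^\times$; let $z \in \C^\times$ represent it.
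By \eqref{eq:factor} and $\TO(M/M) = 0$, we have $z\ol{z} = 1$.

The element $z$ and the pair $(\tau(\psi), \tau(\psi^{-1}))$ define the same class in $(\C_2 \otimes \Z[i])^\times/\Z_2[i]^\times$.
Taking norms, we see that $\tau(\psi)\tau(\psi^{-1})$ is the norm of a unit of $\Z_2[i]$.
Such a norm is congruent to $1$ modulo $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
(i) We use induction on $m \geq 3$, where $[L:k] = 2^m$.
Consider \eqref{eq:tau}, with $N$ so large that $\tau([L_i]) \equiv 1 \pmod{2^m}$ for all $i$.
If $r_j \geq 3$, then $\tau([M_j])^{f_j} \equiv 1 \pmod{2^m}$ by the induction hypothesis.
If $r_j \leq 2$, the same congruence holds because $2^{m-2}$ divides $f_j$ and is the exponent of $(\Z/2^m\Z)^\times$.
Hence $\fh(L/k) = 1$.

(ii) This follows from (i) and Proposition \ref{prop:crit}(i).

(iii) For $F \in \cF$ and $a, b \in V_F$, we put
\[
\epsilon_F(a,b) = \tau(\Ind_F(y_a y_b)) \bmod 4 ,
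\]
where $\tau$ is a representative for a sufficiently large Galois extension of $k_0$.
This equals $\fh(F(\sqrt{a}, \sqrt{b})/F)$ if $a$ and $b$ are linearly independent, and it equals $1$ otherwise.
By (i), $\tau$ is congruent to $1$ modulo $4$ on $\Ind_F(y_a y_b y_{b'})$ if $a$, $b$, $b'$ are independent.
If they are dependent, the same holds because this character is twice a permutation character.
So \eqref{eq:y} shows that $\epsilon_F$ is multiplicative in each variable.

By (i) and Proposition \ref{prop:crit}(i), it suffices to show that $\epsilon_k(a,b) = 1$ for linearly independent $a, b \in W$.
Put $K = k(\sqrt{a})$, and denote its non-trivial automorphism over $k$ by a bar.
Since $a \perp a$ and $a \perp b$, we can write $a = \mu\ol{\mu}$ and $b = \beta\ol{\beta}$ with $\mu, \beta \in K^\times$.
The norms of $\mu$ and $\mu b$ lie in $a k^{\times 2}$, so $K(\sqrt{\mu})$ and $K(\sqrt{\mu b})$ are cyclic of degree $4$ over $k$.
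We have
\[
\Ind_{K/k}(y_\mu y_b) = y_a y_b + \Ind_{K/k}(\chi_\mu) + \Ind_{K/k}(\chi_{\mu b}),
\]
and each of the last two terms has the form $\psi + \psi^{-1}$ of Lemma \ref{lem:quartic}.
Hence $\epsilon_k(a,b) = \epsilon_K(\mu, b)$.
As $a$ is a square in $K$, we have $\mu = \ol{\mu}$ in $V_K$.
Therefore
\[
\epsilon_K(\mu, b) = \epsilon_K(\mu, \beta)\, \epsilon_K(\ol{\mu}, \ol{\beta}) = \epsilon_K(\mu, \beta)^2 = 1,
\]
because conjugate characters have the same induction.

Finally, suppose that $L/k$ is unramified at all places, and let $a, b \in W$.
At a finite place $v$, the extension $k_v(\sqrt{a})/k_v$ is unramified and $b$ has even valuation.
At an infinite place, $a$ is a square.
So $a \perp b$.
\end{proof}

\section{Other twists}\label{sec:twist}

The argument of \S \ref{sec:pf} uses only Lemma \ref{lem:rep}.
We therefore have the following version of Theorem \ref{thm:main}.

\begin{thm}\label{thm:abstract}
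For each Galois extension $L/k$ of fields in $\cF$, let
\[
\omega(L/k) \in K_0(\Z_2[\Gal(L/k)], \C_2)
\]
be given.
Suppose that these classes are compatible with restriction and with passage to quotients, as in Proposition \ref{prop:facts}(i), and that $\omega(k/k) = 0$ for all $k \in \cF$.
Then $\omega(L/k)$ has finite order for $L/k \in \cM$.
If this order is $o([L:k])$ uniformly on $\cM$, then for every $L/k \in \cM$ the class $\omega(L/k)$ is represented by a function with values in $\{\pm 1\}$.
\end{thm}

\begin{proof}
We define representatives using $\omega$ in place of $\TO$, so that Lemma \ref{lem:rep} holds.
Every character of a multiquadratic extension is a difference of permutation characters.
So its representatives lie in $\fM_2^\times$, and $\omega(L/k)$ belongs to the finite group $\fM_2^\times/\Z_2[G]^\times$.
We define $\fh$ as in Definition \ref{def:h}.
The proof of Proposition \ref{prop:crit}(iii) shows that the hypothesis on the orders implies (d).
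The proof of Proposition \ref{prop:propagate} then gives $(P_m)$ for all $m$.
By Lemma \ref{lem:units}, every representative $\tau$ satisfies $\langle \tau \rangle \in \Z_2[G]^\times$.
So $\tau/\langle \tau \rangle$ is a representative with values in $\{\pm 1\}$.
\end{proof}

By \cite[Proposition 4.1]{BF01}, this applies to the $2$-part of the ETNC for any Tate twist $\Q(j)$, provided that the $2$-part of the non-equivariant Tamagawa number conjecture for $\Q(j)$ holds over all fields in $\cF$.

\end{document}
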